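\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb}
\usepackage{amscd}

\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\OO}{\mathcal O}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{$\mathbb{R}$}
\newcommand{\Q}{$\mathbb{Q}$}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newtheorem{ex}[thm]{Example}

\theoremstyle{definition}
\newtheorem{ques}[thm]{Question}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{step}{Step}
\newtheorem{nasi}[thm]{}

\begin{document}

\title[Weak Kodaira vanishing]{The weak Kodaira vanishing theorem in arbitrary dimension in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

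\begin{abstract}
We extend Tanaka's weak Kodaira vanishing theorem from surfaces to varieties of any dimension in positive characteristic. The degrees in which it holds are given by a numerical invariant of the nef divisor. For every nef Cartier divisor on every smooth projective variety, we show that the vanishing fails in all the other positive degrees on a smooth finite cover.
\end{abstract}

\maketitle

\tableofcontents

\setcounter{section}{-1}

\section{Introduction}

We work over an algebraically closed field of characteristic $p>0$. The Kodaira vanishing theorem is false over such a field, already for surfaces \cite{Raynaud}. Tanaka \cite[Theorem~0.1]{Tanaka1} found a substitute. If $X$ is a smooth projective surface, $A$ is ample, and $N$ is nef and not numerically trivial, then $K_X+A+mN$ has no higher cohomology for $m\gg 0$. He also showed that this statement fails for threefolds, for each of the values $1,2,3$ of the numerical dimension $\nu(X,N)$. So we may ask: for which nef divisors, and in which degrees, does the weak Kodaira vanishing theorem hold in higher dimension?

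The answer involves the numerical dimension on all subvarieties. We define the {\em defect} of a nef divisor $N$ on a projective variety $X$ by
$$\delta(X,N):=\max_{Z\subset X}\,\{\dim Z-\nu(Z,N)\},$$
where $Z$ runs over the closed subvarieties of $X$, including $X$ itself.

\begin{thm}[weak Kodaira vanishing theorem]\label{0kodaira}
Let $X$ be a smooth projective variety and let $N$ be a nef Cartier divisor. There is an integer $m_0$, depending only on $X$ and $N$, such that
$$H^i(X,K_X+A+mN)=0$$
for every nef and big Cartier divisor $A$, every $m\geq m_0$ and every $i\geq\max\{1,\delta(X,N)\}$.
\end{thm}

On a surface, $\delta(X,N)\leq 1$ means that $N$ is not numerically trivial. We thus recover Tanaka's theorem, with a threshold independent of $A$. On a threefold, all higher cohomology vanishes as soon as $\nu(X,N)\geq 2$ and $N$ is not numerically trivial on any surface. No multiple of $N$ is assumed to have a section.

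The bigness of $A$ can be removed. The result is that, in degrees at least $\delta(X,N)$, we get the whole range of the Kawamata--Viehweg theorem for nef divisors in characteristic zero.

\begin{thm}[weak Kawamata--Viehweg vanishing theorem]\label{0kvv}
Let $X$ be a smooth projective variety of dimension $n$, let $D$ be a reduced simple normal crossing divisor, and let $N$ be a nef Cartier divisor. There is an integer $m_0$, depending only on $X$, $D$ and $N$, with the following property. If $B$ is a nef \Q-divisor whose fractional part is supported on $D$, then
$$H^i(X,K_X+\lceil B\rceil+mN)=0$$
whenever $m\geq m_0$, $i\geq\delta(X,N)$ and $i>n-\nu(X,B+N)$.
\end{thm}

\begin{thm}[weak Nadel vanishing theorem]\label{0nadel}
Let $X$ be a normal projective variety of dimension $n$ and let $\Delta$ be an effective \R-divisor with $K_X+\Delta$ \R-Cartier. Let $L$ and $N$ be Cartier divisors such that $N$ and $B:=L-(K_X+\Delta)$ are nef. If $i\geq\delta(X,N)$, $i>n-\nu(X,B+N)$ and $m\gg0$, then
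$$H^i(X,\tau(X,\Delta)\otimes\OO_X(L+mN))=0,$$
where $\tau(X,\Delta)$ is the test ideal.
\end{thm}

The bound $i\geq\delta(X,N)$ is optimal for every pair $(X,N)$. Kodaira vanishing may of course hold on a particular $X$, so we allow either a finite cover, which does not change the defect, or a boundary.

\begin{thm}[optimality]\label{0optimal}
Let $X$ be a smooth projective variety and let $N$ be a nef Cartier divisor.
\begin{enumerate}
\item For every ample Cartier divisor $A$ on $X$, there is a finite separable surjective morphism $f:Y\to X$ from a smooth projective variety such that
$$H^i(Y,K_Y+f^*A+mf^*N)\neq0$$
for all $0<i<\delta(X,N)$ and all $m\gg0$.
\item There are an effective \Q-divisor $\Delta$ and a Cartier divisor $L$ on $X$ such that $L-(K_X+\Delta)$ is ample and
$$H^i(X,\tau(X,\Delta)\otimes\OO_X(L+mN))\neq0$$
for all $0<i<\delta(X,N)$ and all $m\gg0$.
\end{enumerate}
\end{thm}

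Together, these theorems give a numerical criterion.

\begin{cor}\label{0criterion}
Let $X$ be a smooth projective variety, let $N$ be a nef Cartier divisor and let $i>0$. The following are equivalent.
\begin{enumerate}
\item $\nu(Z,N)\geq\dim Z-i$ for every closed subvariety $Z\subset X$.
\item For every finite surjective morphism $f:Y\to X$ from a smooth variety and every ample Cartier divisor $A$ on $Y$, we have $H^i(Y,K_Y+A+mf^*N)=0$ for $m\gg0$.
\item For every effective \Q-divisor $\Delta$ and every Cartier divisor $L$ with $L-(K_X+\Delta)$ ample, we have $H^i(X,\tau(X,\Delta)\otimes\OO_X(L+mN))=0$ for $m\gg0$.
\end{enumerate}
\end{cor}

Two other natural extensions of the surface case turn out to be false. The weak Kodaira vanishing theorem can fail even if $N$ has positive degree on every curve. Also, from dimension three on, the test ideal in Theorem~\ref{0nadel} cannot be replaced by the multiplier ideal.

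\begin{nasi}[Overview of contents]
Section~1 fixes the notation. In Section~2, we show that $\delta(X,N)$ is exactly the degree above which Serre--Fujita vanishing holds for $N$. In Section~3, we gain one more degree from the Frobenius maps, and prove Theorems~\ref{0kodaira}, \ref{0kvv} and \ref{0nadel}. In Section~4, we construct smooth finite covers whose structure sheaves have a prescribed direct summand, and prove Theorem~\ref{0optimal}. Section~5 contains the examples just mentioned.
\end{nasi}

\begin{nasi}[Overview of related literature]
We describe the closest earlier results and the ideas we borrow.

(Vanishing theorems of Kodaira type)
The closest work is \cite{Tanaka1}. Besides the surface case, it proves the vanishing of $H^{n-1}$ for $N\not\equiv0$ in dimension $n$ \cite[Theorem~4.2]{Tanaka1}, and treats semi-ample $N$ \cite[Theorem~4.4]{Tanaka1}. In these results the twist is nef and big, respectively relatively ample. The idea of applying a Serre type theorem to the kernel of a Frobenius trace map is Tanaka's \cite[Proposition~2.4]{Tanaka1}. More general base fields are considered in \cite[Section~3]{Tanaka2}. Effective results for surfaces are in \cite{DF} and \cite{YZ}; our thresholds are not effective. For threefolds, \cite{KT} proves Mumford vanishing under assumptions on $K_X$. The combination of trace maps, test ideals and Fujita vanishing occurs in \cite{Mustata}, following Schwede.

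(Vanishing theorems of Serre type)
Divisors satisfying Serre vanishing above degree $q$ are called $q$-ample. Section~2 shows that a nef Cartier divisor is $q$-ample if and only if $\delta(X,N)\leq q$. This is the Nakai--Moishezon criterion for $q=0$. It is due to Sommese \cite{Sommese} for semi-ample divisors, and for $q=n-1$ see \cite[Proposition~4.1]{Tanaka1} and \cite{Totaro}. Related restriction criteria are in \cite{Kuronya} and \cite{Brown}. The number $\delta(X,N)$ appears, under the name $b$, in L.~Zhang's Akizuki--Nakano type theorem over $\mathbb C$ \cite[Corollary~4.1]{Zhang}. Like our Proposition~\ref{key}, \cite[Lemma~2.1]{Zhang} rests on the bigness of $N$ along general complete intersections of dimension $\nu(X,N)$.

(Counter-examples)
For counter-examples to Kodaira vanishing, see \cite{Mumford}, \cite{Raynaud}, \cite{LR} and \cite{Mukai}. Each threefold in \cite[Examples~5.3--5.5]{Tanaka1} contains a surface on which $N$ is trivial, so its defect is two. Our covers are a vector bundle version of the separable covers of Artin--Schreier type that go back to \cite{Mumford}. The question of which bundles are summands for finite covers is studied for curves in \cite{DP}. For Theorem~\ref{0optimal}(2), we globalize the construction of Musta\c{t}\u{a} and Yoshida \cite{MY}, which realizes any ideal as a test ideal.
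\end{nasi}

\section{Notations}

The ground field $k$ is algebraically closed of characteristic $p>0$, and $F$ denotes the absolute Frobenius morphism. Varieties are integral and subvarieties are closed. For a coherent sheaf $\mathcal F$ and a Cartier divisor $L$, we write $\mathcal F(L)$ for $\mathcal F\otimes\OO_X(L)$. Projective bundles parametrize quotients. We use the standard facts on nef and big divisors and on Castelnuovo--Mumford regularity from \cite[Chapters~1 and 2]{Lazarsfeld}; those we need hold in every characteristic.

Let $N$ be a nef \R-Cartier \R-divisor on a projective variety $X$, and let $H$ be ample. For a subvariety $Z$ of dimension $d$, we set
$$\nu(Z,N):=\max\{\,j\mid 0\leq j\leq d,\ N^j\cdot H^{d-j}\cdot Z>0\,\}.$$
This does not depend on $H$. By Kodaira's lemma, it is unchanged by pulling back along a generically finite surjective morphism $Z'\to Z$ of projective varieties. We define $\delta(X,N)$ as in the Introduction. The following properties are immediate.
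\begin{itemize}
\item $\dim X-\nu(X,N)\leq\delta(X,N)\leq\dim X$, and $\delta(X,N)=\dim X$ if and only if $N\equiv0$.
\item If $f:Y\to X$ is finite and surjective, then $\delta(Y,f^*N)=\delta(X,N)$.
\item If $M-rN$ is nef for some $r>0$, then $\nu(Z,M)\geq\nu(Z,N)$ for every $Z$. Hence $\delta(X,M)\leq\delta(X,N)$.
\item If $N$ is the pull-back of an ample divisor by a morphism $\pi$, then $\delta(X,N)$ is the largest dimension of a fiber of $\pi$.
\end{itemize}

We write $M\succeq M'$ if $M-M'$ is nef. We say that an assertion holds {\em for $M\gg_N0$} if there is a real number $r>0$ such that it holds for every Cartier divisor $M$ with $M\succeq rN$.

\section{Vanishing theorems of Serre--Fujita type}

In this section, we determine the degrees in which a nef divisor satisfies Serre--Fujita vanishing. The main point is Proposition~\ref{key}, which is used a second time in Section~3. We begin with two known results.

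\begin{fact}[Fujita vanishing theorem]\label{fujita}
Let $X$ be a projective variety, $\mathcal F$ a coherent sheaf and $H$ an ample Cartier divisor. There is an integer $l_0$ such that $H^i(X,\mathcal F(lH+P))=0$ and $lH+P$ is very ample for all $i>0$, all $l\geq l_0$ and all nef Cartier divisors $P$.
\end{fact}

\begin{proof}
For the vanishing, see \cite[Theorem~(1)]{Fujita} or \cite[Theorem~1.5]{Keeler}. The very ampleness follows from it by Castelnuovo--Mumford regularity.
\end{proof}

\begin{fact}\label{blowup}
If $\mu:X'\to X$ is the blow-up of a noetherian scheme along a regularly embedded closed subscheme, then $\mu_*\OO_{X'}=\OO_X$ and $R^j\mu_*\OO_{X'}=0$ for $j>0$.
\end{fact}

\begin{proof}
See \cite[Expos\'e~VII, Lemme~3.5]{SGA6}.
\end{proof}

\begin{nasi}[A linear projection]\label{projection}
Let $X$ be a projective variety of dimension $n$ and let $N$ be a nef \R-Cartier \R-divisor. Set $\nu:=\nu(X,N)$ and $c:=n-\nu$. Let $H$ be very ample. Choose $s_0,\dots,s_c\in H^0(X,H)$ such that each $s_j$ vanishes at no associated point of the scheme $\{s_0=\dots=s_{j-1}=0\}$. Their common zero scheme $V$ is regularly embedded and $\dim V\leq\nu-1$. In particular, $V$ is empty if $\nu=0$.

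Let $\mu:X'\to X$ be the blow-up along $V$. The sections $s_j$ define a morphism $g:X'\to\PP^c$. Let $G$ be the pull-back of the hyperplane class. The $\nu$-dimensional cycle classes $\mu_*(G^c\cdot X')$ and $H^c\cdot X$ agree on $X\setminus V$, hence on $X$. Therefore
\begin{equation}\label{positive}
(\mu^*N)^{\nu}\cdot G^c=N^{\nu}\cdot H^c>0.
\end{equation}
It follows that $g$ is surjective and that $\mu^*N+G$ is nef and big.

We will use the following consequence of the Leray spectral sequence and Serre's theorems. If $\mathcal F$ is coherent on $X'$ and $H^j(X',\mathcal F(tG))=0$ for $t\gg0$, then $R^jg_*\mathcal F=0$.
\end{nasi}

\begin{prop}\label{key}
Let $X$ be a projective variety of dimension $n$, let $N$ be a nef \R-Cartier \R-divisor and let $L$ be a Cartier divisor. Then there is a non-zero coherent ideal $J\subset\OO_X$ such that the natural map
$$H^i(X,J(L+M))\to H^i(X,L+M)$$
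is zero for $i>n-\nu(X,N)$ and $M\gg_N0$.
\end{prop}

\begin{proof}
We use the notation of \ref{projection}. By Fact~\ref{fujita}, there is an ample Cartier divisor $H'$ on $X'$ such that
$$H^j(X',\mu^*L+H'+P)=0$$
for all $j>0$ and all nef Cartier divisors $P$. Since $\mu^*N+G$ is big, there are a positive integer $r$ and an effective Cartier divisor $E$ such that $r(\mu^*N+G)-E$ is ample. After multiplying $r$ and $E$ by a large integer, we have
$$r(\mu^*N+G)-E\succeq H'.$$

Let $M\succeq rN$ be a Cartier divisor. For every integer $t\geq r$ we have $\mu^*M-E+tG\succeq H'$. Hence $\mu^*(L+M)-E+tG$ has no higher cohomology, and so
$$R^jg_*\OO_{X'}(\mu^*(L+M)-E)=0\qquad(j>0).$$
The target of $g$ has dimension $c=n-\nu(X,N)$. Thus
$$H^i(X',\mu^*(L+M)-E)=0\qquad(i>c).$$

Set $J:=\mu_*\OO_{X'}(-E)\subset\mu_*\OO_{X'}=\OO_X$, and consider the commutative diagram
$$\begin{CD}
H^i(X,J(L+M))@>>>H^i(X,L+M)\\
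@VVV @VVV\\
H^i(X',\mu^*(L+M)-E)@>>>H^i(X',\mu^*(L+M)).
\end{CD}$$
The right vertical map is an isomorphism by Fact~\ref{blowup}. For $i>c$, the lower left group is zero, so the upper map is zero.
\end{proof}

\begin{thm}[Serre--Fujita vanishing for nef divisors]\label{serre}
Let $X$ be a projective variety, let $N$ be a nef \R-Cartier \R-divisor and let $\mathcal F$ be a coherent sheaf. Then
$$H^i(X,\mathcal F(M))=0$$
for $i>\delta(X,N)$ and $M\gg_N0$.
\end{thm}

\begin{proof}
We use induction on $n:=\dim X$. The case $n=0$ is clear.

Suppose first that $\Supp\mathcal F\neq X$. Then $\mathcal F$ has a finite filtration whose quotients are coherent sheaves on proper subvarieties $Z$. Since $\delta(Z,N|_Z)\leq\delta(X,N)$, the induction hypothesis gives the assertion.

Next let $\mathcal F=\OO_X(L)$ be invertible, and take $J$ as in Proposition~\ref{key}. Consider the exact sequence
$$H^i(X,J(L+M))\to H^i(X,L+M)\to H^i(X,(\OO_X/J)(L+M)).$$
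Let $i>\delta(X,N)$ and $M\gg_N0$. The first map is zero because $\delta(X,N)\geq n-\nu(X,N)$. The last group is zero by the previous case. Hence the middle group is zero.

For general $\mathcal F$, choose an exact sequence $0\to\mathcal K\to\OO_X(L)^{\oplus s}\to\mathcal F\to0$. For $i>\delta(X,N)$ and $M\gg_N0$, the group $H^i(X,\mathcal F(M))$ injects into $H^{i+1}(X,\mathcal K(M))$. We conclude by descending induction on $i$.
\end{proof}

The next result shows that this range can never be enlarged.

\begin{prop}\label{topdegree}
Let $X$ be a projective variety and let $N$ be a nef Cartier divisor with $\delta:=\delta(X,N)\geq1$. Then there is a Cartier divisor $L$ such that
$$H^{\delta}(X,L+mN)\neq0$$
for all $m\gg0$.
\end{prop}

\begin{proof}
\setcounter{step}{0}
\begin{step}
Let $\mathcal G$ be a $0$-regular coherent sheaf of rank $b$ on $\PP^{\delta}$, and set $a:=h^0(\mathcal G)$. We show that
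$$h^{\delta}(\PP^{\delta},\mathcal G(-l-\delta-1))\geq b/2$$
for every integer $l\geq0$ with $2\delta a\leq(l+1)b$.

The evaluation map $\OO^{\oplus a}\to\mathcal G$ is surjective, and its kernel $\mathcal K$ is $1$-regular of rank $a-b$. Thus $\mathcal K(1)$ is globally generated, and there is a map $\OO(-1)^{\oplus(a-b)}\to\mathcal K$ with torsion cokernel. A map $\OO^{\oplus a}\to\OO(l)$ which vanishes on $\OO(-1)^{\oplus(a-b)}$ vanishes on $\mathcal K$. Hence
\begin{align*}
\dim\Hom(\mathcal G,\OO(l))&\geq a\binom{l+\delta}{\delta}-(a-b)\binom{l+1+\delta}{\delta}\\
&=\binom{l+\delta}{\delta}\Bigl(b-\frac{(a-b)\delta}{l+1}\Bigr)\geq\frac b2.
\end{align*}
Serre duality gives the claim.
\end{step}

\begin{step}
Choose a subvariety $Z$ of dimension $d$ such that $\nu:=\nu(Z,N)$ equals $d-\delta$. Apply \ref{projection} to $Z$. We obtain $V\subset Z$, $\mu:Z'\to Z$, $g:Z'\to\PP^{\delta}$ and $G$. Set $N':=\mu^*(N|_Z)$. We find an invertible sheaf $\mathcal L$ on $Z'$ and $\epsilon>0$ such that
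$$h^{\delta}(Z',\mathcal L(mN'))\geq\epsilon m^{\nu}\qquad(m\gg0).$$

By Fact~\ref{fujita}, there is a Cartier divisor $H'$ on $Z'$ such that, for every nef Cartier divisor $P$, the divisor $H'+P$ is very ample and $H'-\delta G+P$ has no higher cohomology. For $m\geq0$, it follows that $R^jg_*\OO_{Z'}(H'+mN')=0$ for $j>0$, and that
$$\mathcal G_m:=g_*\OO_{Z'}(H'+mN')$$
is $0$-regular. The degree of a non-degenerate projective variety exceeds its codimension, so
$$a_m:=h^0(\mathcal G_m)\leq(H'+mN')^d+d=O(m^{\nu}).$$
Here we used $\nu(Z',N')=\nu$. The rank $b_m$ of $\mathcal G_m$ is the Euler characteristic of $H'+mN'$ on the generic fiber of $g$, which has dimension $\nu$. Thus $b_m$ is a polynomial in $m$ with leading term $(N'^{\nu}\cdot G^{\delta})m^{\nu}/\nu!$, and this term is positive by \eqref{positive}.

Hence $a_m/b_m$ is bounded for $m\gg0$, and Step~1 applies to all these $\mathcal G_m$ with the same $l$. We can take $\mathcal L:=\OO_{Z'}(H'-(l+\delta+1)G)$.
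\end{step}

\begin{step}
We finish the proof. For $j>0$, the sheaf $R^j\mu_*\mathcal L$ is supported on $V$, and $\dim V\leq\nu-1$. So the cohomology groups of $(R^j\mu_*\mathcal L)(mN)$ have dimension $O(m^{\nu-1})$, and are zero if $\nu=0$. By Step~2 and the Leray spectral sequence,
$$H^{\delta}(Z,(\mu_*\mathcal L)(mN))\neq0\qquad(m\gg0).$$
Choose a surjection $\OO_X(L)^{\oplus s}\to\mu_*\mathcal L$. By Theorem~\ref{serre} applied to its kernel, $H^{\delta}(X,L+mN)^{\oplus s}$ surjects onto this group for $m\gg0$.\qedhere
\end{step}
\end{proof}

\section{Vanishing theorems of Kodaira type}

By Proposition~\ref{topdegree}, vanishing in degree $\delta(X,N)$ does not hold for arbitrary sheaves. In this section, we prove it for adjoint ones. We start with the Nadel type theorem, so we recall the test ideal.

\begin{dfn}
Let $X$ be a normal variety and let $\Delta$ be an effective \R-divisor. For $e\geq1$, duality identifies $\mathcal Hom(F^e_*\OO_X(\lceil(p^e-1)\Delta\rceil),\OO_X)$ with $F^e_*\OO_X(\lfloor(1-p^e)(K_X+\Delta)\rfloor)$. Evaluation at $1$ gives the trace map
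$$T_e:F^e_*\OO_X(\lfloor(1-p^e)(K_X+\Delta)\rfloor)\to\OO_X.$$
For a coherent ideal $\mathfrak a$, we set
$$\mathcal C_e(\mathfrak a):=T_e\bigl(F^e_*(\mathfrak a\cdot\OO_X(\lfloor(1-p^e)(K_X+\Delta)\rfloor))\bigr).$$
The {\em test ideal} $\tau(X,\Delta)$ is the smallest non-zero coherent ideal $\tau$ such that $\mathcal C_e(\tau)\subset\tau$ for all $e\geq1$. For its existence, see \cite[Section~3]{Schwede}.
\end{dfn}

We have $\mathcal C_e(\mathcal C_{e'}(\mathfrak a))\subset\mathcal C_{e+e'}(\mathfrak a)$. So the minimality of the test ideal gives
\begin{equation}\label{tau}
\tau(X,\Delta)=\sum_{e\geq e_0}\mathcal C_e(\mathfrak a)
\end{equation}
for every $e_0\geq1$ and every non-zero coherent ideal $\mathfrak a\subset\tau(X,\Delta)$. We also recall that $\tau(X,\Delta)=\OO_X$ if $X$ is smooth, $\Supp\Delta$ is simple normal crossing and $\lfloor\Delta\rfloor=0$ (see \cite{HW} and \cite{Takagi}).

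\begin{thm}[weak Nadel vanishing theorem]\label{nadel}
Let $X$ be a normal projective variety of dimension $n$ and let $\Delta$ be an effective \R-divisor with $K_X+\Delta$ \R-Cartier. Let $N$ be a nef \R-Cartier \R-divisor, and let $L$ be a Cartier divisor such that $B:=L-(K_X+\Delta)$ is nef. Then
$$H^i(X,\tau(X,\Delta)\otimes\OO_X(L+M))=0$$
for $i\geq\delta(X,N)$, $i>n-\nu(X,B+N)$ and $M\gg_N0$.
\end{thm}

\begin{proof}
Set $\tau:=\tau(X,\Delta)$. We construct a surjection onto $\tau(L)$ which induces the zero map on $H^i$ after twisting by $M$. We regard the sheaves $\OO_X(R)$, for Weil divisors $R$, as subsheaves of the function field.

\setcounter{step}{0}
\begin{step}
We first write
$$\lfloor(p^e-1)B\rfloor=C_e+R_e\qquad(e\geq1),$$
where $C_e$ is Cartier, $C_e\succeq(p^e-1)B$, and the Weil divisors $R_e$ form a finite set.

Let $B=\sum\beta_jB_j$ with $\beta_j\in\mathbb R$ and $B_j$ Cartier. Choose an ample Cartier divisor $H$ such that $H-\sum t_jB_j$ is nef for all $t_j\in[0,1]$. Then
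$$C_e:=H+\sum\lfloor(p^e-1)\beta_j\rfloor B_j$$
works, since $R_e=\lfloor\sum\{(p^e-1)\beta_j\}B_j\rfloor-H$.
\end{step}

\begin{step}
We construct the surjection.

As there are finitely many $R_e$, we can choose a Cartier divisor $Q$ such that $\OO_X(Q)\subset\tau\cdot\OO_X(R_e)$ for all $e$. Apply Proposition~\ref{key} to the nef divisor $B+N$ and the Cartier divisor $L+Q$. We obtain a non-zero ideal $J$ and $r>0$ such that
\begin{equation}\label{zeromap}
H^i(X,J(L+Q+M'))\to H^i(X,L+Q+M')
\end{equation}
is zero for $i>n-\nu(X,B+N)$ and all Cartier divisors $M'\succeq r(B+N)$. Fix $e_0$ with $p^{e_0}-1\geq r$.

Choose a non-zero ideal $\mathfrak a\subset\tau$ such that $\mathfrak a\cdot\OO_X(R_e)\subset J(Q)$ for all $e$. Put
$$L_e:=p^eL+\lfloor(1-p^e)(K_X+\Delta)\rfloor=L+C_e+R_e.$$
Then
$$\mathfrak a\cdot\OO_X(L_e)\subset J(L+Q+C_e)\subset\OO_X(L+Q+C_e)\subset\tau\cdot\OO_X(L_e).$$
The map $T_e\otimes\OO_X(L):F^e_*\OO_X(L_e)\to\OO_X(L)$ sends the first term onto $\mathcal C_e(\mathfrak a)(L)$, and the last term into $\tau(L)$. By \eqref{tau} and the noetherian property, there is $e_1\geq e_0$ such that the composition
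$$\phi:\bigoplus_{e=e_0}^{e_1}F^e_*(J(L+Q+C_e))\to\bigoplus_{e=e_0}^{e_1}F^e_*\OO_X(L+Q+C_e)\to\tau(L)$$
is surjective.
\end{step}

\begin{step}
We twist $\phi$ by $\OO_X(M)$ and take $H^i$.

If $M\succeq N$ and $e\geq e_0$, then $M':=C_e+p^eM$ satisfies $M'\succeq r(B+N)$. By the projection formula, the first arrow of $\phi$ induces a direct sum of maps \eqref{zeromap}. Hence $H^i(\phi\otimes\OO_X(M))$ is zero for $i>n-\nu(X,B+N)$.

On the other hand, if $i\geq\delta(X,N)$ and $M\gg_N0$, then $H^{i+1}(X,(\ker\phi)(M))=0$ by Theorem~\ref{serre}. So $H^i(\phi\otimes\OO_X(M))$ is surjective. Therefore its target is zero.\qedhere
\end{step}
\end{proof}

Theorem~\ref{0nadel} is the case $M=mN$. On a smooth variety, iterating the trace map makes the threshold uniform.

\begin{thm}[weak Kawamata--Viehweg vanishing theorem]\label{kvv}
Let $X$ be a smooth projective variety of dimension $n$, let $D$ be a reduced simple normal crossing divisor and let $N$ be a nef \R-divisor. There is a real number $r=r(X,D,N)>0$ with the following property. If $B$ is a \Q-divisor such that $\Supp\{B\}\subset D$ and $B\succeq rN$, then
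$$H^i(X,K_X+\lceil B\rceil)=0$$
for $i\geq\delta(X,N)$ and $i>n-\nu(X,B)$.
\end{thm}

\begin{proof}
Let $S$ be an integral divisor with $0\leq S\leq(p-1)D$. The trace map gives an exact sequence
$$0\to\mathcal K_S\to F_*\OO_X(K_X-S)\to\OO_X(K_X)\to0.$$
Indeed, in local coordinates adapted to $D$, it sends $(x_1\cdots x_n)^{p-1}dx_1\wedge\dots\wedge dx_n$ to $dx_1\wedge\dots\wedge dx_n$. Choose an ample Cartier divisor $H$ such that $H+\Theta$ is nef for every \R-divisor $\Theta$ with $0\leq\Theta\leq D$. There are finitely many $S$. So Theorem~\ref{serre} gives $r>0$ such that
$$H^j(X,\mathcal K_S(M-H))=0$$
for all $S$, all $j>\delta(X,N)$ and all Cartier divisors $M\succeq rN$.

Let $B$ and $i$ be as in the statement. Take $S:=p\lceil B\rceil-\lceil pB\rceil$ and $M:=\lceil B\rceil+H$. Then $0\leq S\leq(p-1)D$ and $M\succeq B\succeq rN$. Twisting the exact sequence by $\lceil B\rceil$, we see that
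$$H^i(X,K_X+\lceil pB\rceil)\to H^i(X,K_X+\lceil B\rceil)$$
is surjective. The divisor $pB$ satisfies the same assumptions as $B$. Hence it is enough to find one $e$ with $H^i(X,K_X+\lceil p^eB\rceil)=0$.

Choose $d>0$ such that $dB$ is integral, and $0\leq a<d$ such that $p^e\equiv a\pmod d$ for infinitely many $e$. For these $e$, we have
$$\lceil p^eB\rceil=\lceil aB\rceil+(p^e-a)B.$$
Apply Theorem~\ref{nadel} to $\Delta:=\lceil aB\rceil-aB$ and $L:=K_X+\lceil aB\rceil$, with the nef divisor $B$ in the role of $N$. We have $\tau(X,\Delta)=\OO_X$, $\delta(X,B)\leq\delta(X,N)\leq i$ and $\nu(X,aB+B)=\nu(X,B)$. This gives the required vanishing when $e$ is large.
\end{proof}

Theorem~\ref{0kvv} follows by applying this to $B+mN$. Theorem~\ref{0kodaira} is its special case $D=0$, $B=A$.

The case without any twist is an asymptotic analogue, in positive characteristic, of \cite[Corollary~4.1]{Zhang}.

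\begin{cor}
Let $X$ be a smooth projective variety of dimension $n$ and let $N$ be a nef Cartier divisor. If $a+j<\min\{\nu(X,N),\,n-\delta(X,N)+1\}$ and $m\gg0$, then
$$H^j(X,\Omega_X^a(-mN))=0.$$
\end{cor}

\begin{proof}
By Serre duality, the case $a=0$ is Theorem~\ref{0kvv} with $B=0$. If $a\geq1$, then $n-j>\delta(X,N)$, and Theorem~\ref{serre} applies to the dual group.
\end{proof}

\begin{rem}\label{surface}
On a normal surface, $\tau(X,\Delta)$ is contained in the multiplier ideal \cite{Takagi}, and the quotient has finite support. So Theorem~\ref{nadel} also holds for multiplier ideals on surfaces. It then contains \cite[Theorem~0.3]{Tanaka1}, since a non-effective $\Delta$ can be made effective by adding the same Cartier divisor to $\Delta$ and $L$.
\end{rem}

\section{Optimality of the range}

In this section, we prove Theorem~\ref{0optimal}. We first produce a positive vector bundle with the required non-vanishing. We then realize it by a finite cover, and by a test ideal.

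\begin{lem}\label{bundle}
Let $X$ be a smooth projective variety and let $N$ be a nef Cartier divisor with $\delta:=\delta(X,N)\geq2$. Let $A$ be a Cartier divisor and let $H$ be very ample. Then there is a locally free quotient $\mathcal E$ of some $\OO_X(H)^{\oplus s}$ such that
$$H^i(X,\mathcal E(K_X+A+mN))\neq0$$
for all $0<i<\delta$ and all $m\gg0$.
\end{lem}

\begin{proof}
Set $A_m:=K_X+A+mN$. By Proposition~\ref{topdegree}, there is an invertible sheaf $\mathcal E_0$ with $H^{\delta}(X,\mathcal E_0(A_m))\neq0$ for $m\gg0$.

Suppose that a locally free sheaf $\mathcal E_j$ has been constructed. By Fact~\ref{fujita}, we can choose $l\geq1$ such that $\mathcal E_j^{\vee}(lH)$ is globally generated and $A_m+lH$ has no higher cohomology for any $m\geq0$. Dualizing the evaluation map gives an exact sequence of locally free sheaves
$$0\to\mathcal E_j\to\OO_X(lH)^{\oplus t}\to\mathcal E_{j+1}\to0.$$
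Then $\mathcal E_{j+1}$ is a quotient of a direct sum of copies of $\OO_X(H)$, and
$$H^i(X,\mathcal E_{j+1}(A_m))\simeq H^{i+1}(X,\mathcal E_j(A_m))\qquad(i>0).$$
Thus $\mathcal E:=\mathcal E_1\oplus\dots\oplus\mathcal E_{\delta-1}$ has the required property.
\end{proof}

\begin{thm}\label{cover}
Let $X$ be a smooth projective variety of dimension $n\geq1$ and let $H$ be very ample. Let $\mathcal E\neq0$ be a locally free quotient of $\OO_X(H)^{\oplus s}$. Then there is a finite separable surjective morphism $f:Y\to X$ from a smooth projective variety such that $\mathcal E^{\vee}$ is a direct summand of $f_*\OO_Y$.
\end{thm}

\begin{proof}
Let $\rho:\mathcal W:=\OO_X(H)^{\oplus s}\to\mathcal E$ be the surjection. We use it to view $\mathcal E^{\vee}$ as a subbundle of $\mathcal W^{\vee}$. Let $r$ be the rank of $\mathcal E$. Fix $q=p^e>1$ such that $\mathcal E^{\vee}(qH)$ is globally generated.

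\setcounter{step}{0}
\begin{step}
We define $Y$.

Let $\pi:\mathbf E:=\Spec_X\Sym\mathcal E^{\vee}\to X$ be the total space of $\mathcal E$, and let $v$ be the tautological section of $\pi^*\mathcal E$. Set
$$\Lambda:=H^0(X,(\OO_X\oplus\mathcal E^{\vee})(qH))\subset H^0(\mathbf E,\pi^*\OO_X(qH)).$$
An element $\ell=(\ell_1,\dots,\ell_s)\in\Lambda^{\oplus s}$ is a section of $\pi^*F^{e*}\mathcal W$. Let $Y\subset\mathbf E$ be the zero scheme of
$$\sigma_{\ell}:=F^{e*}v-(F^{e*}\rho)(\ell)\in H^0(\mathbf E,\pi^*F^{e*}\mathcal E),$$
and let $f:=\pi|_Y$.

Locally on $X$, trivialize $\OO_X(H)$ and let $w_1,\dots,w_s$ be the resulting basis of $\mathcal W^{\vee}$. Let $v_i=\sum_j\rho_{ij}w_j$, for $1\leq i\leq r$, be a basis of $\mathcal E^{\vee}$. Then $Y$ is defined by
\begin{equation}\label{equations}
v_i^q=\sum_{j=1}^s\rho_{ij}^q\,\ell_j\qquad(1\leq i\leq r),
\end{equation}
where each $\ell_j$ is a polynomial of degree at most one in $v_1,\dots,v_r$. The leading terms are the $v_i^q$. So the monomials in $v_1,\dots,v_r$ with all exponents less than $q$ form a basis of $f_*\OO_Y$. In particular, $f$ is finite and flat of degree $q^r$.
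\end{step}

\begin{step}
We show that $Y$ is smooth and $f$ is generically \'etale if $\ell$ is general.

Let $y\in\mathbf E$ be a closed point. Since $qH$ is very ample and $\mathcal E^{\vee}(qH)$ is globally generated, $\Lambda$ surjects onto $\pi^*\OO_X(qH)\otimes\OO_{\mathbf E}/\mathfrak m_y^2$. Hence the affine linear map which sends $\ell$ to the $1$-jet of $\sigma_{\ell}$ at $y$ is surjective. The condition $\sigma_{\ell}(y)=0$ has codimension $r$. The condition that the $r\times(n+r)$ Jacobian matrix has rank less than $r$ has further codimension $n+1$. As $r+n+1>\dim\mathbf E$, a general $\ell$ satisfies both conditions at no point. So $Y$ is smooth of pure dimension $n$.

The Jacobian matrix of \eqref{equations} with respect to $v_1,\dots,v_r$ is $-(\sum_j\rho_{ij}^q\,\partial\ell_j/\partial v_h)_{i,h}$. Its entries are functions on $X$. At a fixed closed point $x\in X$, it takes every value as $\ell$ varies. So $f$ is \'etale over $x$ for general $\ell$.
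\end{step}

\begin{step}
We show that $Y$ is connected.

Each $w_j^q-\ell_j$ is a global section of $(\Sym\mathcal W^{\vee})(qH)$. Consider the $\OO_X$-algebra
$$\mathcal R:=\Sym\mathcal W^{\vee}/(w_1^q-\ell_1,\dots,w_s^q-\ell_s).$$
Since $\mathcal W$ is a direct sum of invertible sheaves, the monomials give a global decomposition of $\OO_X$-modules
\begin{equation}\label{decomposition}
\mathcal R=\bigoplus_{0\leq\alpha_1,\dots,\alpha_s<q}\OO_X(-|\alpha|H)\,w^{\alpha}.
\end{equation}
The equations \eqref{equations} hold in $\mathcal R$, so $\mathcal E^{\vee}\subset\mathcal W^{\vee}$ induces a homomorphism of algebras $\iota:f_*\OO_Y\to\mathcal R$.

This map is injective. To see it, locally extend $v_1,\dots,v_r$ to a basis $v_i=\sum_j\rho_{ij}w_j$, $1\leq i\leq s$, of $\mathcal W^{\vee}$. The matrix $(\rho_{ij}^q)$ is invertible, so $\mathcal R$ is defined by the equations \eqref{equations} for $1\leq i\leq s$. Thus the monomials in $v_1,\dots,v_s$ with exponents less than $q$ form a basis of $\mathcal R$, and this basis contains the one of Step~1.

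By \eqref{decomposition}, we get $H^0(Y,\OO_Y)\subset H^0(X,\mathcal R)=k$. Hence, for general $\ell$, the scheme $Y$ is a smooth projective variety and $f$ is separable.
\end{step}

\begin{step}
We construct a retraction of the natural map $\mathcal E^{\vee}\to f_*\OO_Y$.

Let $\lambda_0:\mathcal R\to\OO_X$ and $\lambda_1:\mathcal R\to\mathcal W^{\vee}$ be the projections onto the summands of \eqref{decomposition} with $|\alpha|=0$ and $|\alpha|=1$. The map $\lambda_1\circ\iota$ is the identity on $\mathcal E^{\vee}$. It remains to show that its image lies in $\mathcal E^{\vee}$.

Let $\kappa=(\kappa_1,\dots,\kappa_s)$ be a local section of $\ker\rho$. The $\OO_X$-linear derivation $\partial:=\sum_j\kappa_j\,\partial/\partial w_j$ kills $v_1,\dots,v_r$, hence every $\ell_j$. It also kills every $w_j^q$. So it induces a derivation of $\mathcal R$ which is zero on the image of $\iota$. For a local section $u$ of $\mathcal R$, differentiating the monomials in \eqref{decomposition} gives
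$$\langle\lambda_1(u),\kappa\rangle=\lambda_0(\partial u).$$
If $u$ is in the image of $\iota$, the right hand side is zero. Thus $\lambda_1(u)$ annihilates $\ker\rho$, which means that it lies in $\mathcal E^{\vee}$.\qedhere
\end{step}
\end{proof}

For the second half of Theorem~\ref{0optimal}, we need the following formula.

\begin{fact}\label{root}
Let $R$ be the local ring of a smooth variety at a closed point, and let $q=p^e$. Suppose that $u_1,\dots,u_s\in R$ are part of a basis of $R$ over $R^q$, and that $u=\sum g_j^qu_j\neq0$. Then the test ideal of $\frac1q\operatorname{div}(u)$ is $(g_1,\dots,g_s)$.
\end{fact}

\begin{proof}
See \cite[Lemma~2.1]{BMS2} and \cite[Proposition~2.5]{BMS1}, and also \cite{MY}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{0optimal}]
We may assume $\delta(X,N)\geq2$. Set $n:=\dim X$ and fix a very ample divisor $H$.

(1) Take $\mathcal E$ as in Lemma~\ref{bundle} and $f:Y\to X$ as in Theorem~\ref{cover}. Since $f_*\omega_Y\simeq(f_*\OO_Y)^{\vee}\otimes\omega_X$, the group $H^i(X,\mathcal E(K_X+A+mN))$ is a direct summand of $H^i(Y,K_Y+f^*A+mf^*N)$.

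(2) By Fact~\ref{fujita}, there is an ample Cartier divisor $A$ such that $K_X+A+mN$ has no higher cohomology for any $m\geq0$. Take $\mathcal E$ as in Lemma~\ref{bundle} for this $A$, and let $r$ be its rank. As $\mathcal E$ is globally generated, $r-1$ general sections are independent outside a set of codimension at least two. The quotient by them is therefore torsion-free of rank one. We get an exact sequence
$$0\to\OO_X^{\oplus(r-1)}\to\mathcal E\to I(M)\to0$$
with a non-zero ideal $I$ and a Cartier divisor $M$. Set $L:=K_X+A+M$. By the choice of $A$,
$$H^i(X,I(L+mN))\simeq H^i(X,\mathcal E(K_X+A+mN))\neq0$$
for $0<i<\delta(X,N)$ and $m\gg0$.

Let $g_1,\dots,g_s$ be global sections generating $I(M)$, and set $b:=n+s$. For every closed point $x$, the space $H^0(X,bH)$ surjects onto $\OO_X(bH)\otimes\OO_X/\mathfrak m_x^b$, which has dimension at least $n+s$. Linear dependence of $s$ vectors in this quotient is a condition of codimension at least $n+1$. Hence general sections $u_1,\dots,u_s\in H^0(X,bH)$ are linearly independent modulo $\mathfrak m_x^b$ for every $x$.

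Take $q=p^e\geq b$ so large that $A-\frac bqH$ is ample. Since $\mathfrak m_x^{[q]}\subset\mathfrak m_x^b$, the $u_j$ are part of a basis of $\OO_{X,x}$ over $\OO_{X,x}^q$ for every $x$. Set
$$u:=\sum g_j^qu_j\in H^0(X,qM+bH),\qquad\Delta:=\tfrac1q\operatorname{div}(u).$$
By Fact~\ref{root}, $\tau(X,\Delta)=I$. Moreover $L-(K_X+\Delta)\sim_{\mathbb Q}A-\frac bqH$ is ample.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{0criterion}]
Condition (1) says that $i\geq\delta(X,N)$. It implies (2) by Theorem~\ref{0kodaira}, because $\delta(Y,f^*N)=\delta(X,N)$. It implies (3) by Theorem~\ref{0nadel}. If (1) fails, then (2) and (3) fail by Theorem~\ref{0optimal}.
\end{proof}

\section{Examples in dimensions three and four}

The surface case suggests two stronger statements.

\begin{ques}
Can we replace $\delta(X,N)$ in Theorem~\ref{0kodaira} by the largest dimension of a subvariety on which $N$ is numerically trivial? Can we replace the test ideal in Theorem~\ref{0nadel} by the multiplier ideal?
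\end{ques}

Both answers are negative in every positive characteristic, already for threefolds. Recall that a divisor is {\em strictly nef} if it has positive degree on every curve.

\begin{ex}[cf. Theorem~\ref{0kodaira}]
Assume that $k$ is uncountable. In each of the following cases, there are a smooth projective variety $Y$, an ample Cartier divisor $A$ and a nef Cartier divisor $N$ such that $H^1(Y,K_Y+A+mN)\neq0$ for all $m\gg0$.
\begin{enumerate}
\item $\dim Y=3$ and $N$ is not numerically trivial on any surface in $Y$.
\item $\dim Y=4$ and $N$ is strictly nef.
\end{enumerate}
\end{ex}

\begin{proof}[Construction]
By \cite[Remark~3.2]{MS}, there is a smooth projective surface $S$ with a strictly nef Cartier divisor $N_S$ which is not ample. By the Nakai--Moishezon criterion, $N_S^2=0$.

For (1), let $X:=S\times\PP^1$ and let $N_X$ be the pull-back of $N_S$. Then $\nu(X,N_X)=1$. Every surface in $X$ has an image of positive dimension in $S$, so $N_X$ is not numerically trivial on it. For (2), let $X:=S\times S$ and let $N_X$ be the sum of the two pull-backs of $N_S$. It is strictly nef and $\nu(X,N_X)=2$.

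In both cases $\delta(X,N_X)\geq2$, and Theorem~\ref{0optimal}(1) applies. The stated properties of $N_X$ are preserved by finite pull-back.
\end{proof}

\begin{ex}[cf. Theorem~\ref{0nadel} and Remark~\ref{surface}]
There are a smooth projective threefold $X$, an effective \Q-divisor $\Delta$ and Cartier divisors $L$ and $N$ with the following properties. The pair $(X,\Delta)$ is klt, $L-(K_X+\Delta)$ is ample, $|N|$ is basepoint free, $\delta(X,N)=1$, and
$$H^1(X,L+mN)\neq0$$
for all $m\geq0$.
\end{ex}

\begin{proof}[Construction]
Raynaud's construction \cite{Raynaud} (see also \cite{Mukai}) provides a smooth projective curve $C$, a vector bundle $\mathcal E$ of rank two on $C$, and a smooth curve $\Gamma\subset\PP(\mathcal E)$ of degree $p$ over $C$ with $\Gamma^2<0$. After a twist, we may assume that $\mathcal E$ is ample and globally generated. The curve $\Gamma$ is defined by a section of $(\Sym^p\mathcal E)(-Q)$ for a divisor $Q$ on $C$. Set $d:=\deg\mathcal E>0$ and $b:=\deg Q$. Since $\Gamma^2=p^2d-2pb<0$, we can choose a rational number $c$ with
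$$0<d/b<c<2/p.$$

Let $\pi:X:=\PP(\OO_C\oplus\mathcal E)\to C$, and let $N$ be the divisor $\PP(\mathcal E)\subset X$. Then $\OO_X(N)=\OO_X(1)$ is globally generated, and it is ample on $N$. So a subvariety of positive dimension contracted by $|N|$ is disjoint from $N$. As $X\setminus N$ is affine over $C$, such a subvariety is a curve. The section $C_0$ given by the quotient $\OO_C$ is contracted. Hence $\delta(X,N)=1$.

The equation of $\Gamma$ defines a surface $S\sim pN-\pi^*Q$ in $X$, the relative cone over $\Gamma$ with vertex $C_0$. Set $\Delta:=cS$. The blow-up of $X$ along $C_0$ is a $\PP^1$-bundle over $\PP(\mathcal E)$. The exceptional divisor is a section of this bundle, and the strict transform of $S$ is the inverse image of $\Gamma$. So the blow-up is a log resolution of $(X,\Delta)$. The discrepancy is $1-cp>-1$, and $c<1$. Thus $(X,\Delta)$ is klt.

Set $L:=\pi^*K_C$ and let $\Phi$ be a fiber of $\pi$. From $K_X\sim-3N+\pi^*(K_C+\det\mathcal E)$, we get
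$$L-(K_X+\Delta)\equiv(3-cp)N+(cb-d)\Phi.$$
Both coefficients are positive, and $N$ is nef and $\pi$-ample. So this divisor is ample. Finally, for $m\geq0$, the group
$$H^1(X,L+mN)\simeq H^1(C,\omega_C\otimes\Sym^m(\OO_C\oplus\mathcal E))$$
has $H^1(C,\omega_C)\neq0$ as a direct summand.
\end{proof}

\begin{thebibliography}{BMS09}

\bibitem[BMS08]{BMS1} M. Blickle, M. Musta\c{t}\u{a}, K. E. Smith, Discreteness and rationality of $F$-thresholds, Michigan Math. J. {\bf 57} (2008).

\bibitem[BMS09]{BMS2} M. Blickle, M. Musta\c{t}\u{a}, K. E. Smith, $F$-thresholds of hypersurfaces, Trans. Amer. Math. Soc. {\bf 361} (2009).

\bibitem[Bro]{Brown} M. V. Brown, Big $q$-ample line bundles, Compos. Math. {\bf 148} (2012).

\bibitem[DP]{DP} A. Deopurkar, A. Patel, Vector bundles and finite covers, Forum Math. Sigma {\bf 10} (2022).

\bibitem[DF]{DF} G. Di Cerbo, A. Fanelli, Effective Matsusaka's theorem for surfaces in characteristic $p$, Algebra Number Theory {\bf 9} (2015).

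\bibitem[Fuj]{Fujita} T. Fujita, Vanishing theorems for semipositive line bundles, in: Algebraic geometry (Tokyo/Kyoto, 1982), Lecture Notes in Math. {\bf 1016}, Springer, 1983.

\bibitem[HW]{HW} N. Hara, K.-i. Watanabe, F-regular and F-pure rings vs.\ log terminal and log canonical singularities, J. Algebraic Geom. {\bf 11} (2002).

\bibitem[KT]{KT} T. Kawakami, H. Tanaka, Mumford vanishing for threefolds in positive characteristic, arXiv:2604.13823.

\bibitem[Kee]{Keeler} D. S. Keeler, Ample filters of invertible sheaves, J. Algebra {\bf 259} (2003).

\bibitem[K\"ur]{Kuronya} A. K\"uronya, Positivity on subvarieties and vanishing of higher cohomology, Ann. Inst. Fourier {\bf 63} (2013).

\bibitem[LR]{LR} N. Lauritzen, A. P. Rao, Elementary counterexamples to Kodaira vanishing in prime characteristic, Proc. Indian Acad. Sci. Math. Sci. {\bf 107} (1997).

\bibitem[Laz]{Lazarsfeld} R. Lazarsfeld, Positivity in algebraic geometry I, Springer, 2004.

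\bibitem[MS]{MS} V. B. Mehta, S. Subramanian, Nef line bundles which are not ample, Math. Z. {\bf 219} (1995).

\bibitem[Muk]{Mukai} S. Mukai, Counterexamples to Kodaira's vanishing and Yau's inequality in positive characteristics, Kyoto J. Math. {\bf 53} (2013).

\bibitem[Mum]{Mumford} D. Mumford, Pathologies III, Amer. J. Math. {\bf 89} (1967).

\bibitem[Mus]{Mustata} M. Musta\c{t}\u{a}, The non-nef locus in positive characteristic, arXiv:1109.3825.

\bibitem[MY]{MY} M. Musta\c{t}\u{a}, K. Yoshida, Test ideals vs.\ multiplier ideals, Nagoya Math. J. {\bf 193} (2009).

\bibitem[Ray]{Raynaud} M. Raynaud, Contre-exemple au ``vanishing theorem'' en caract\'eristique $p>0$, in: C. P. Ramanujam---a tribute, Springer, 1978, 273--278.

\bibitem[Sch]{Schwede} K. Schwede, Test ideals in non-$\mathbb Q$-Gorenstein rings, Trans. Amer. Math. Soc. {\bf 363} (2011).

\bibitem[SGA6]{SGA6} P. Berthelot, A. Grothendieck, L. Illusie, Th\'eorie des intersections et th\'eor\`eme de Riemann--Roch, Lecture Notes in Math. {\bf 225}, Springer, 1971.

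\bibitem[Som]{Sommese} A. J. Sommese, Submanifolds of Abelian varieties, Math. Ann. {\bf 233} (1978).

\bibitem[Tak]{Takagi} S. Takagi, An interpretation of multiplier ideals via tight closure, J. Algebraic Geom. {\bf 13} (2004).

\bibitem[Tan15]{Tanaka1} H. Tanaka, The X-method for klt surfaces in positive characteristic, J. Algebraic Geom. {\bf 24} (2015); arXiv:1202.2497.

\bibitem[Tan18]{Tanaka2} H. Tanaka, Minimal model program for excellent surfaces, Ann. Inst. Fourier {\bf 68} (2018).

\bibitem[Tot]{Totaro} B. Totaro, Line bundles with partially vanishing cohomology, J. Eur. Math. Soc. {\bf 15} (2013).

\bibitem[YZ]{YZ} F. Ye, Z. Zhu, On vanishing theorems and Bogomolov's inequality on surfaces in positive characteristic, arXiv:2603.06975.

\bibitem[Zha]{Zhang} L. Zhang, A numerical vanishing theorem for nef vector bundles, arXiv:2612.28740.

\end{thebibliography}

\end{document}
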